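# Sharp length thresholds for list reconstruction from substitution errors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $e\ge0$, $\ell\ge1$ and $t=e+\ell$. Define
$$N_h=\max\Big|\bigcap_{i=1}^hB_t(c_i)\Big|,$$
where $B_t$ is a Hamming ball and $c_1,\dots,c_h\in\{0,1\}^n$ have pairwise distances at least $2e+1$. Put $N_h=0$ if no such words exist. In Levenshtein's reconstruction problem, $N_h+1$ is the least number of distinct channel outputs that guarantees a list of size at most $h-1$ for every $e$-error-correcting code.

Throughout,
$$k=e+1,\qquad L=\ell-1=t-k,\qquad M=n+1,\qquad V(n,L)=\sum_{i\le L}\binom ni .$$
For $M\ge hk$ put
$$S_h=V(n,L)+\sum_{a\ge1}[z^{L+2a}]\,(1+z)^{M-hk}\Big(\sum_{j=a}^k\binom kjz^j\Big)^h. \tag{1}$$
This is the size of the intersection for $h$ words with disjoint supports, one of weight $e$ and the others of weight $e+1$. For $\ell\ge2$ we have $S_{\ell+1}=V(n,\ell-1)+(e+1)^{\ell+1}$ and $S_{\ell+2}=V(n,\ell-1)$.

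### Previous results

Levenshtein [1] determined $N_2$, and Yaakobi and Bruck [2] determined $N_3$. The main theorem of Junnila, Laihonen and Lehtilä [4] states that $N_h=S_h$ for $3\le h\le\ell+1$, provided that
$$n\ge n_0=(\ell-1)^2\Big(b-e+(e+1)\Big(b-3e-2e^2+eb+\binom{b-2e-1}2\Big)\Big)+\ell-2,$$
where $b=\max\{3t,4e+4\}$. The case $h=\ell+2$ is in [3], under the same hypothesis. The threshold $n_0$ has order $(e+1)\ell^2(e+\ell)^2$. (The special case $e=0$ also follows from Harper's vertex-isoperimetric theorem [7].)

More recently, Junnila, Laihonen, Lehtilä and Padavu Devaraj [5] gave a formula for the intersection with prescribed centres over any alphabet. They maximized it for three balls, large $n$ and alphabet size other than 6. Vu, Wang and Vu [6] found the exponential growth rate of $N_3$ when $e$ and $t$ are proportional to $n$. To my knowledge, $n_0$ has remained the best general threshold for $h\ge4$.

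### New results

Call a tuple of words a *sunflower* if, after a translation, their supports are pairwise disjoint $k$-sets.

**Theorem 1.** Let $h\ge5$ and $n\ge h(e+1)-1$. Then $N_h=S_h$ in each of the following cases.

- **(A)** $n\ge32\,\ell\max\{e+1,11\}$.
- **(B)** $n\ge h^{12}\ell$.
- **(C)** $t\le(\frac12-\varepsilon)n$, $e\ge K$ and $n\ge h(e+1)+K$, where $\varepsilon>0$ is arbitrary and $K$ depends only on $h$ and $\varepsilon$.

In each case the maximizers are exactly the tuples that become sunflowers when a parity-check bit is appended.

**Theorem 2.** Let $n\ge3e+2$, which is necessary for four words at pairwise distance at least $2e+1$ to exist. Put $j=\max\{0,4e+3-n\}$. Form a $4\times(n+1)$ matrix with $e+1-j$ copies of each of the columns $1000,0100,0010,0001$, with $j$ copies of each of $1100,1010,1001$, and with all other columns zero. Delete any one column. The four rows attain $N_4$, for every $t$. In particular, $N_4=S_4$ for all $n\ge4e+3$.

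**Corollary 3.** Fix $\ell\ge4$ and let $e$ be sufficiently large. Then $N_{\ell+1}=V(n,\ell-1)+(e+1)^{\ell+1}$ holds if and only if $n\ge(\ell+1)(e+1)-1$.

These results improve the earlier ones as follows.

- Part (A) lowers the threshold of [3, 4] from order $(e+1)\ell^2(e+\ell)^2$ to order $(e+1)\ell$, simultaneously for all $h\le\ell+2$. By Corollary 3 this order is optimal. For $e=\ell=10$ the threshold drops from $1{,}047{,}419$ to $3{,}520$.
- Part (B) gives a threshold linear in $t$ for each fixed list size. For $e\ge h^{11}\ell$ it covers every length at which the extremal configuration exists.
- Part (C) determines $N_h$ exactly when the distance and the radius grow linearly with $n$. It allows every relative radius below $1/2$, and its length condition is within an additive constant of the existence bound.
- Theorem 2 settles list size three for all parameters.

I do not prove that $N_h=S_h$ for all $t$ and all $n\ge h(e+1)-1$ when $h\ge5$, although I conjecture it. The numerical constants are not optimized, and $K$ is not made explicit.

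The extremal configuration in Theorem 1 is the one from [4]. The proofs use the standard tools of parity extension, Plotkin's double counting and exponential tilting. The only external result needed is the de Moivre–Laplace local limit theorem.

## 2. Parity extension

Write $\mathbb N=\{0,1,\dots\}$, and identify words of length $M$ with subsets of $[M]$. Call a tuple $C=(c_1,\dots,c_h)$ of such words *admissible* if all distances $d_{ij}=d(c_i,c_j)$, $i\ne j$, are even and at least $2k$. Put
$$F(C)=\#\{y\subseteq[M]:\ t-d(y,c_i)\in2\mathbb N\text{ for all }i\}.$$

Appending a parity-check bit to words at distance at least $2e+1$ gives an admissible tuple. Conversely, deleting a coordinate of an admissible tuple leaves distances at least $2e+1$. Each word of length $n$ has exactly one extension $y$ with $d(y,c_i)\equiv t\pmod2$ for all $i$. It lies within distance $t$ of the punctured $c_i$ if and only if $d(y,c_i)\le t$. Hence $F(C)$ is the intersection size for the punctured tuple, and
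$$N_h=\max_{C\text{ admissible}}F(C).$$

The *column* of $C$ at a coordinate $v$ is $\Gamma_v=\{i:v\in c_i\}$. Complementing a column changes neither the distances nor $F$.

Let $P_1,\dots,P_h\subseteq[M]$ be disjoint $k$-sets. For a word $y$ put $b_i=|y\cap P_i|$, so that $d(y,P_i)=k+|y|-2b_i$. The set counted by $F(P_1,\dots,P_h)$ is
$$Y=\bigcup_{a\in\mathbb Z}Y_a,\qquad Y_a=\{y:\ |y|=L+2a,\ b_i\ge a\text{ for all }i\}.$$
The levels $a\le0$ contribute $\binom ML+\binom M{L-2}+\dots=V(n,L)$, so $|Y|=S_h$. For $y\in Y_a$ define the *slacks* and the *tight set* by
$$s_i(y)=b_i-a=\tfrac12\big(t-d(y,P_i)\big),\qquad T(y)=\{i:s_i(y)=0\}.$$

An admissible tuple is a sunflower exactly when some word is at distance $k$ from all its members. Call a quadruple of members of $C$ *bad* if it is not a sunflower.

**Lemma 4.** Let $C$ be admissible. At most one word is at distance $k$ from three given members of $C$. If $h\ge4$ and $C$ is not a sunflower, then at least a fraction $1/(h-3)$ of its quadruples are bad.

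*Proof.* If $o$ is at distance $k$ from three members, their differences from $o$ are disjoint. So $o$ is their coordinatewise majority.

If some triple lies in no bad quadruple, its majority is therefore at distance $k$ from every member, and $C$ is a sunflower. Otherwise there are at least $\binom h3/4=\binom h4/(h-3)$ bad quadruples. ∎

## 3. Proof of Theorem 2

For $\Gamma\subseteq\{1,2,3,4\}$ write $\langle\Gamma\rangle=\prod_{i\in\Gamma}z_i+\prod_{i\notin\Gamma}z_i$. Then $\prod_v\langle\Gamma_v\rangle=\sum_y\prod_iz_i^{d(y,c_i)}$. So $F(C)$ is the coefficient of $(z_1z_2z_3z_4)^t$ in
$$\prod_v\langle\Gamma_v\rangle\Big/\prod_{i=1}^4(1-z_i^2).$$
Direct expansion gives
$$\langle12\rangle\langle\emptyset\rangle-\langle1\rangle\langle2\rangle=\langle3\rangle\langle4\rangle-\langle13\rangle\langle14\rangle=z_3z_4(1-z_1^2)(1-z_2^2),$$
$$\langle1\rangle\langle2\rangle\langle3\rangle\langle4\rangle-\langle\emptyset\rangle\langle12\rangle\langle13\rangle\langle14\rangle=\prod_{i=1}^4z_i(1-z_i^2).$$
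After division by $\prod_i(1-z_i^2)$, the right sides have nonnegative coefficients. Thus none of the following replacements of columns, taken up to complementation, decreases $F$:

1. $\{1\},\{2\}\ \to\ \{1,2\},\emptyset$.
2. $\{1,3\},\{1,4\}\ \to\ \{3\},\{4\}$.
3. $\emptyset,\{1,2\},\{1,3\},\{1,4\}\ \to\ \{1\},\{2\},\{3\},\{4\}$.

Moves 1 and 2 lower $d_{12}$ by 2 and preserve the other distances. Move 3 preserves all distances.

Choose an admissible maximizer of $F$ with $\sum d_{ij}$ minimal, and label it so that $d_{12}$ is the largest distance. Suppose $d_{12}>2k$. Then neither move 1 nor move 2 is available. After swapping $1\leftrightarrow2$ and $3\leftrightarrow4$ as needed, the column types $\{1\}$ and $\{1,4\}$ are both absent. No column then separates $c_1$ from both $c_2$ and $c_3$. Hence $d_{23}=d_{12}+d_{13}>d_{12}$, a contradiction.

So all distances equal $2k$. The equations $d_{12}=d_{34}$, $d_{13}=d_{24}$ and $d_{14}=d_{23}$ force the four singleton types to have equal multiplicity. The three pair types then have a common multiplicity $j$, and the singleton types have multiplicity $k-j$. There are $M-4k+j\ge0$ constant columns. Since $j\le k$, this requires $M\ge3k$. Applying move 3 as long as possible gives $j=\max\{0,4k-M\}$. ∎

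## 4. Comparing an arbitrary tuple with a sunflower

From now on $h\ge5$, $M\ge hk$ and $S=S_h$. Let $C$ be admissible. Complement columns so that $w_v=|\Gamma_v|\le h/2$ for all $v$.

For each $i$, let $Q_i$ consist of $k$ coordinates with column $\{i\}$, or of all such coordinates if there are fewer than $k$. Let $H$ be the set of coordinates outside $\bigcup Q_i$ with nonempty column. For $o\subseteq H$ put
$$r_i(o)=d(o,c_i)-k,\qquad R(o)=\sum_ir_i(o),\qquad E=R(\emptyset)=\sum_vw_v-hk.$$
The numbers $r_i(o)$ have a common parity, and $r_i(o)+r_j(o)\ge0$ for $i\ne j$. Hence
$$r_i(o)=-x<0\quad\Longrightarrow\quad R(o)\ge(h-2)x. \tag{2}$$
In particular $R(o)\ge0$, and $R(o)\ge h-2$ when the $r_i(o)$ are odd. If $C$ is not a sunflower, then $R(o)>0$ for every $o$.

Plotkin's identity $\sum_{i<j}d_{ij}=\sum_vw_v(h-w_v)$ gives
$$(h-1)E=\sum_{i<j}(d_{ij}-2k)+\sum_vw_v(w_v-1). \tag{3}$$
Let $U$ be the number of $v\in H$ with $w_v=1$. At most $\max\{r_i(\emptyset),0\}$ of these have column $\{i\}$. At most one $r_i(\emptyset)$ is negative, so (2) gives
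$$U\le\frac{h-1}{h-2}\,E. \tag{4}$$

For $r\in\mathbb Z^h$ with entries of a common parity, define
$$G(r)=\#\{y\subseteq[M]:\ t-r_i-d(y,P_i)\in2\mathbb N\text{ for all }i\}.$$
This is symmetric in the entries of $r$ and independent of the choice of the $P_i$. Also $G(0)=S$.

**Lemma 5.** $F(C)\le\sum_{o\subseteq H}G(r(o))$.

*Proof.* Since $M\ge hk$, we may choose the disjoint $k$-sets so that $P_i\supseteq Q_i$. They are allowed to meet $H$. Given $y$, put $o=y\cap H$ and $x=y\setminus H$. Since $c_i\setminus H=Q_i$,
$$d(y,c_i)=r_i(o)+k+|x|-2|x\cap Q_i|\ \ge\ r_i(o)+d(x,P_i),$$
and the two sides have the same parity. So if $y$ is counted by $F(C)$, then $x$ is counted by $G(r(o))$. The pair $(o,x)$ determines $y$. ∎

**Lemma 6.** If $0<\nu\le h^{-3/h}$, then $\sum_{o\subseteq H}\nu^{R(o)}\le1$.

*Proof.* Since $R\ge0$, we may take $\nu=h^{-3/h}$. We have $R(o)=E+\sum_{v\in o}(h-2w_v)$, so the sum equals
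$$\nu^E\prod_{v\in H}(1+\nu^{h-2w_v})\le\exp\Big(-\frac Eh\,3\ln h+\sum_{v\in H}\nu^{h-2w_v}\Big).$$
By (3) and (4),
$$\sum_{v\in H}\nu^{h-2w_v}\le\frac Eh\Big(\frac{h-1}{h-2}h^{-2+6/h}+\max_w\phi(w)\Big),\qquad\phi(w)=\frac{h(h-1)}{w(w-1)}h^{-3+6w/h},$$
where the maximum is over integers $2\le w\le h/2$. It suffices to show that the bracket is at most $3\ln h$.

For $h=5$ only $w=2$ occurs, and the bracket is less than $0.37+3.81<3\ln5$.

For $h\ge6$ the first term is less than $0.21$. The function $\phi$ is log-convex on $[2,h/2]$, with $\phi(2)\le h^{12/h}/(2h)\le3$ and $\phi(h/2)=4(h-1)/(h-2)\le5$. So the bracket is less than $5.21<3\ln6$. ∎

## 5. Sunflowers with unequal radii

**Lemma 7 (balancing).** If $r_i\ge r_j+4$, then replacing $(r_i,r_j)$ by $(r_i-2,r_j+2)$ does not decrease $G$.

*Proof.* Fix $y$ outside $P_i\cup P_j$, and fix $\sigma=b_i+b_j$. This fixes $|y|$, the parity conditions, and all constraints other than those for $i$ and $j$. These two read $b_i\ge\alpha$ and $b_j\ge\beta$, with $\alpha\ge\beta+2$. They become $b_i\ge\alpha-1$ and $b_j\ge\beta+1$.

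If $\alpha+\beta>\sigma$, both counts are zero. Otherwise the count changes by $f(\alpha-1)-f(\sigma-\beta)$, where $f(x)=\binom kx\binom k{\sigma-x}$. This is nonnegative, because $f$ is unimodal and symmetric about $\sigma/2$, and $\beta\le\alpha-1\le\sigma-\beta$. ∎

Repeated balancing turns $r(o)$ into a vector with the same sum and parity whose entries differ by at most 2. By the remarks after (2), this *balanced vector* is, up to order,
$$u\mathbf1+2\cdot\mathbf1_A\quad(u\ge0,\ |A|<h)\qquad\text{or}\qquad(-1,1,\dots,1). \tag{5}$$

Put
$$p=2\ell/M,\qquad\mu=kp.$$

**Lemma 8.** Suppose $M\ge10\ell$. Then:

- (a) $G(r)\le p\,G(r-\mathbf1)$ if all $r_i\ge1$.
- (b) $G(2\cdot\mathbf1_A)\le(\mu^{|A|}+p^2)S$ for $A\subseteq[h]$.
- (c) If $|T|\le2$, at most $2p^{6/5}S$ words of $Y$ have tight set $T$.
- (d) $G(-1,1,\dots,1)\le\big(p+2\min\{p^{1-2/h},\mu^{(h-2)/2}\}\big)S$.

*Proof.* If $d(y,P_i)\le t+1$ for all $i$, then summing over $i$ gives $(h-2)|y|\le h\ell$. Hence all words counted in the lemma have size at most $5\ell/3$.

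We use the following *extension bound*. Suppose that each member of a family $\mathcal A$ can be enlarged by $j$ elements, and that every such enlargement is a member of $\mathcal B$ of size at most $5\ell/3$. Then $|\mathcal A|\le p^j|\mathcal B|$. Indeed, add one element at a time and double count. Each step contributes a factor of at most $\frac{5\ell/3}{M-5\ell/3}\le p$.

(a) Adding one element to a word counted by $G(r)$ gives a word counted by $G(r-\mathbf1)$.

(b) We count words in the levels $Y_a$ with $b_i\ge a+1$ for $i\in A$. If $a<0$, adding any two elements gives a word of $Y_{a+1}$. So these levels contribute at most $p^2S$.

If $a\ge0$, delete one element from $y\cap P_i$ for each $i\in A$. This map is at most $k^{|A|}$-to-one, and adding any $|A|$ elements to the image gives a word of $Y_a$. So these levels contribute at most $(kp)^{|A|}S$.

(c), (d) For $u\in\{1,2\}$ and $\tau=|T|\le u$, let $W(u,T)=\bigcup_aW_a$, where
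$$W_a=\{y:\ |y|=L+2a+2-u,\quad b_i=a\ (i\in T),\quad b_i\ge a+1\ (i\notin T)\}.$$
The words in (c) form $W(2,T)$. The words in (d) form $W(1,\emptyset)\cup W(1,\{1\})$. The extension bound gives $|W(u,\emptyset)|\le p^uS$.

Let $\tau\ge1$ and $W_a\ne\emptyset$. Then $0\le a<k$. Put
$$x=\binom ka\Big/\binom k{a+1}=\frac{a+1}{k-a}\ge\frac1k.$$
We compare $W_a$ with $Y$ in two ways.

First, raise $b_i$ from $a$ to $a+1$ for each $i\in T$. This multiplies the number of words by $x^{-\tau}$. Adding any $u-\tau$ further elements gives a word of $Y_{a+1}$. Hence
$$|W_a|\le x^\tau p^{u-\tau}|Y_{a+1}|.$$

Second, lower $b_i$ by one for each $i\notin T$, using $\binom kb\le x^{-1}\binom k{b-1}$ for $b\ge a+1$. Adding any $h-\tau+u-2$ elements then gives a word of $Y_a$. Hence
$$|W_a|\le x^{-(h-\tau)}p^{h-\tau+u-2}|Y_a|.$$

The smaller of the two coefficients is at most their geometric mean with weights $1-\tau/h$ and $\tau/h$, which is $p^{u-2\tau/h}$. So $|W_a|\le p^{u-2\tau/h}(|Y_a|+|Y_{a+1}|)$, and
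$$|W(u,T)|\le2p^{u-2\tau/h}S.$$
This proves (c) and the first bound in (d). For $u=\tau=1$, the unweighted geometric mean is $(p/x)^{(h-2)/2}\le\mu^{(h-2)/2}$. This gives the second bound in (d). ∎

## 6. Proof of Theorem 1(A)

Here $p\le1/176$ and $\mu\le1/16$. Let $C$ be admissible and not a sunflower. We show that $F(C)<S_h$.

Put $\nu=7^{-1/2}$. Then $\nu\le5^{-3/5}\le h^{-3/h}$ and $\mu\le\frac7{16}\nu^2$. Let $g\ge5$ be the least integer with $k^2\mu^{g-2}\le1/4$. We claim that
$$p\le\tfrac34\nu^g. \tag{6}$$
For $g=5$ this follows from $7^{5/2}<132$. For $g\ge6$, minimality gives $k^2\mu^{g-3}>1/4$, so
$$p=\mu/k<2\mu^{(g-1)/2}\le8\,(7/16)^{g/2}\nu^g<\tfrac34\nu^g.$$

**Case $h\le g$.** By (6), $p\le\frac34\nu^h$. Let $r$ be a vector of the form (5) with sum $R>0$. Lemma 8 gives the following bounds.

- If $r=u\mathbf1$ with $u\ge1$, then $G(r)/S\le p^u\le\frac34\nu^R$.
- If $r=u\mathbf1+2\cdot\mathbf1_A$ with $1\le|A|<h$, then $G(r)/S\le p^u(\mu^{|A|}+p^2)\le(\frac7{16}+\frac9{112})\nu^R$.
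- If $r=(-1,1,\dots,1)$, then $G(r)/S\le p+2\mu^{(h-2)/2}\le\big(\frac3{28}+2(\frac7{16})^{3/2}\big)\nu^R$.

All three constants are at most $3/4$. By Lemmas 5, 7 and 6,
$$F(C)\le\tfrac34S_h\sum_{o\subseteq H}\nu^{R(o)}\le\tfrac34S_h.$$

**Case $h>g$.** By Lemma 4, some $g$ members of $C$ do not form a sunflower. The first case, applied to them, gives $F(C)\le\frac34S_g$.

For the sunflower with $g$ members, a word of $Y_a$ with $a\ge1$ consists of $a$ elements of each $P_i$ and $L-(g-2)a$ further elements. Therefore
$$|Y_a|\le\binom ka^g\binom M{L-(g-2)a}\le\frac{(k^gp^{g-2})^a}{a!}\binom ML\le\frac{4^{-a}}{a!}V(n,L).$$
Thus $S_g\le\exp(1/4)V(n,L)<\frac43V(n,L)$, and $F(C)<V(n,L)\le S_h$. ∎

## 7. Proof of Theorem 1(B) and Corollary 3

Here $p\le2h^{-12}$. We prove that every admissible $C$ that is not a sunflower satisfies
$$F(C)\le\Big(1-\frac1{100h}\Big)S. \tag{7}$$
Let $y$ be uniform on $Y$, with slack vector $s$ and tight set $T$.

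**Step 1: the size of $T$.** By Lemma 8(c),
$$\Pr(|T|\le2)\le(h^2+h+2)p^{6/5}\le p. \tag{8}$$
By Lemma 7 and (8),
$$G(0,0,0,4,2,\dots,2)\le G(0,0,2,\dots,2)\le pS.$$
A union bound shows that the event "$|T|=3$ and some $s_i\ge2$" has probability at most $h^4p$.

Every other word with $|T|=3$ has slack vector a permutation of $(0,0,0,1,\dots,1)$. We claim that
$$\Pr\big(s=(0,0,0,1,\dots,1)\big)\le4\Pr\big(T=\{1,2,3,4\}\big). \tag{9}$$
At level $a$, the words on the left have $(b_i)=(a,a,a,a+1,\dots,a+1)$ with $0\le a<k$. They have a fixed number $f$ of elements outside $\bigcup P_i$.

If $a\le k-2$, change $(b_4,b_5)$ to $(a,a+2)$. The ratio of the old count to the new count is
$$\frac{(k-a)(a+2)}{(k-a-1)(a+1)}\le4.$$
If $a=k-1$, lower $b_4$ by one and raise $f$ by one. Here $|y|=hk-3+f\le5\ell/3$, so the count is multiplied by $k(M-|y|-3)/(f+1)\ge1$. In both cases the new words lie in $Y_a$ and have tight set $\{1,2,3,4\}$. This proves (9).

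Since $\binom h3\le2\binom h4$, symmetry gives $1\le p+h^4p+9\Pr(|T|\ge4)$. Hence
$$\Pr(|T|\ge4)\ge1/10. \tag{10}$$

**Step 2: the main terms in Lemma 5.** Call $o\subseteq H$ *low* if the $r_i(o)$ are even and $R(o)<2(h-2)$. By (2), a low $o$ has $r(o)\ge0$. By Lemma 6 there are at most $h^6$ low sets. We have
$$\frac1S\sum_{o\text{ low}}G(r(o))=\mathbb E\,\#\{o\text{ low}:\ r(o)\le2s\}.$$
Each $o$ counted on the right is at distance exactly $k$ from every $c_i$ with $i\in T$. By Lemma 4 there is at most one such $o$ when $|T|\ge3$. There is none when $T$ contains a bad quadruple.

Given its size, $T$ is uniformly distributed. By Lemma 4 and (10), it contains a bad quadruple with probability at least $\frac1{10(h-3)}$. Together with (8), this gives
$$\frac1S\sum_{o\text{ low}}G(r(o))\le1-\frac1{10(h-3)}+h^6p.$$

**Step 3: the remaining terms.** Suppose $o$ is not low. Let $r$ be its balanced vector (5), with sum $R$. We claim that $h^{3R/h}G(r)/S\le2h^{-3}$.

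- If $u\ge1$, then $G(r)\le p^uS$ and $R<(u+2)h$. The quantity is at most $(ph^3)^uh^6\le2h^{-3}$.
- If $u=0$, then $|A|\ge h-2$, so $G(r)\le pS$ by (8). The quantity is at most $ph^6\le2h^{-3}$.
- If $r=(-1,1,\dots,1)$, Lemma 8(d) bounds it by $3(ph^3)^{1-2/h}\le3(2h^{-9})^{3/5}\le2h^{-3}$.

By Lemmas 7 and 6, the sets that are not low contribute at most $2h^{-3}S$ in total. Lemma 5 now yields
$$\frac{F(C)}S\le1-\frac1{10(h-3)}+2h^{-6}+2h^{-3}\le1-\frac1{100h}.$$
This proves (7), and with it part (B). ∎

**Proof of Corollary 3.** Put $h=\ell+1$, and take $k$ so large that $hk-1\ge h^{12}\ell$. For $M\ge hk$ the formula holds by (B).

If $M<hk$, pad any admissible tuple with zero columns to length $hk$. This does not decrease $F$. The padded tuple is not a sunflower, because a sunflower of length $hk$ has no constant column. By (7),
$$N_h\le\Big(1-\frac1{100h}\Big)\big(k^h+V(hk-1,h-2)\big).$$
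Since $V(hk-1,h-2)=O(k^{h-2})$, this is less than $k^h$ for large $k$. So the formula fails. ∎

## 8. Proof of Theorem 1(C)

For a random vector $X$ in $\mathbb Z^h$, write $q(X)=\max_x\Pr(X=x)$. Adding an independent vector cannot increase $q$. The next lemma is a partial converse.

**Lemma 9.** Let $\xi_j\sim\mathrm{Bin}(j,\theta)$ be independent of $X$, and let $v\in\mathbb Z^h$. Then $(j+1)\,q(X+\xi_jv)$ is nondecreasing in $j$.

*Proof.* Write $\beta_j(i)=\Pr(\xi_j=i)$. For $0\le i\le j$, the Cauchy–Schwarz inequality gives
$$(1-\theta)\beta_{j+1}(i)+\theta\beta_{j+1}(i+1)=(j+1)\Big(\frac{(1-\theta)^2}{j+1-i}+\frac{\theta^2}{i+1}\Big)\beta_j(i)\ge\frac{j+1}{j+2}\beta_j(i).$$
Multiply by $\Pr(X=x-iv)$ and sum over $i$. The left side is then at most $q(X+\xi_{j+1}v)$, and the right side is $\frac{j+1}{j+2}\Pr(X+\xi_jv=x)$. ∎

Fix $h$ and $\varepsilon$, and suppose that no $K$ works. Then there is a sequence of parameters with
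$$k\to\infty,\qquad m:=M-hk\to\infty,\qquad t\le(\tfrac12-\varepsilon)M,$$
and of admissible tuples $C$, not sunflowers, with $F(C)\ge S$. By (7), we must have $n<h^{12}\ell$, so $L/M$ is eventually bounded away from 0. All asymptotics below refer to this sequence. We use the notation of Section 4; note that $E\ge1$.

For $0<\nu<1$, give each word $y$ the probability $\nu^{\sum_id(y,c_i)}/Z_C$, where
$$Z_C=\prod_v\zeta(w_v),\qquad\zeta(w)=\nu^w+\nu^{h-w}.$$
The coordinates of $y$ are then independent. With $D_C=(d(y,c_i))_{i\le h}$ and $|s|=\sum s_i$, we have
$$F(C)=Z_C\,\nu^{-ht}\sum_{s\in\mathbb N^h}\nu^{2|s|}\Pr(D_C=t\mathbf1-2s). \tag{11}$$

Write $Z_*$ and $D_*$ for these quantities when the tuple is $(P_1,\dots,P_h)$. In that case the $b_i$ and $f=|y\setminus\bigcup P_i|$ are independent, with
$$b_i\sim\mathrm{Bin}(k,\theta_1),\quad f\sim\mathrm{Bin}(m,\theta_0),\qquad\theta_1=\frac{\nu^{h-2}}{1+\nu^{h-2}},\quad\theta_0=\frac{\nu^h}{1+\nu^h}.$$
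Each coordinate of $D_*$ has mean $k+(h-2)k\theta_1+m\theta_0$. This runs from $k$ to $M/2$ as $\nu$ runs from 0 to 1. Choose $\nu$ so that the mean is $t$. Then $L\le M\theta_1$ and $t\ge M\theta_0$, so $\nu$ stays in a compact subset of $(0,1)$.

**Step 1: $Z_C\le Z_*\exp(-cE)$ for a constant $c>0$.**

Put $\beta=\frac12\ln(1/\nu)$. Then
$$\zeta(w)=2\nu^{h/2}\cosh\big(\beta\sqrt{h^2-4w(h-w)}\big).$$
The function $x\mapsto\ln\cosh\sqrt x$ is increasing and strictly concave. So $\psi(w)=\ln(\zeta(0)/\zeta(w))$ is an increasing, strictly convex function of $w(h-w)$ that vanishes at 0. With $\gamma=\psi(1)/(h-1)>0$, it follows that $\psi(w)>\gamma w(h-w)$ for $2\le w\le h/2$.

By compactness there is a constant $c>0$ such that $\gamma\ge c$ and
$$\psi(w)\ge\gamma w(h-w)+c\,w(w-1)$$
for all integers $0\le w\le h/2$. Summing over the columns and using (3),
$$\ln\frac{Z_*}{Z_C}=\sum_v\psi(w_v)-hk\psi(1)\ge\gamma\sum_{i<j}(d_{ij}-2k)+c\sum_vw_v(w_v-1)\ge cE.$$

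**Step 2: $q(D_C)\le q(D_*)\exp(o(1)E)$.**

The vector $D_C$ is a sum of independent contributions of the columns. Let $m'$ be the smaller of $m$ and the number of empty columns of $C$. Discard all columns except those of $\bigcup Q_i$ and $m'$ empty ones. This does not decrease $q$.

Now add columns until there are $k$ of each singleton type and $m$ empty ones. The columns of one type contribute a constant vector plus a binomial multiple of a fixed vector. So Lemma 9 gives
$$q(D_C)\le q(D_*)\,\frac{m+1}{m'+1}\prod_i\frac{k+1}{|Q_i|+1}.$$

We have $\sum_i(k-|Q_i|)=\sum_{v\in H}w_v-E$. Also $m-m'\le E$, because $C$ has at most $hk+E$ nonempty columns. By (3) and (4), the number of added columns is at most
$$\sum_{v\in H}w_v\le U+\sum_vw_v(w_v-1)\le(h+1)E.$$
By convexity, $\ln\frac{k+1}{k+1-j}\le j\,\frac{\ln(k+1)}k$ for $0\le j\le k$, and likewise for $m$. Since $k,m\to\infty$, Step 2 follows.

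**Step 3: $\Pr(D_*=t\mathbf1-2s)=(1-o(1))\,q(D_*)$ for each fixed $s\in\mathbb N^h$.**

Let $X=(b_1,\dots,b_h,f)$. Its coordinates have standard deviations $\sigma_j\to\infty$. The $i$th coordinate of $D_*$ is $k+f+\sum_jb_j-2b_i$. The nonempty fibres of this affine map on $\mathbb Z^{h+1}$ are the sets $x+\mathbb Z\omega$, where $\omega=(1,\dots,1,2-h)$.

Put $g_j(x)=\sigma_j\Pr(X_j=x)$ and $\varphi_j(x)=\varphi((x-\mathbb EX_j)/\sigma_j)$, where $\varphi$ is the standard normal density. The de Moivre–Laplace local limit theorem gives $\sup_{x\in\mathbb Z}|g_j-\varphi_j|=o(1)$. With Chebyshev's inequality for the tails, it also gives $\sum_{x\in\mathbb Z}|g_j-\varphi_j|=o(\sigma_j)$.

Choose $j_0$ with $\sigma_{j_0}$ minimal, and put $\delta=(\sum_j\omega_j^2/\sigma_j^2)^{1/2}$. Then $\delta=\Theta(1/\sigma_{j_0})$, so $\delta\to0$. Pointwise,
$$\Big|\prod_jg_j-\prod_j\varphi_j\Big|\le O(1)\,|g_{j_0}-\varphi_{j_0}|+o(1)\,\varphi_{j_0}.$$
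Coordinate $j_0$ takes distinct values along a fibre, so this error sums to $o(1/\delta)$ on each fibre.

Translate and rescale so that every $X_j$ has mean 0 and variance 1. In these coordinates, let $\rho(x)$ be the distance of the line $x+\mathbb R\omega$ from the origin. The sum of $\prod_j\varphi_j$ along the fibre is a Gaussian Riemann sum with mesh $\delta$. Hence, uniformly in $x$,
$$\delta\Big(\prod_j\sigma_j\Big)\Pr(X\in x+\mathbb Z\omega)=(2\pi)^{-h/2}\exp\big(-\rho(x)^2/2\big)+o(1).$$

The fibre over $t\mathbf1-2s$ contains $(s,L-|s|)$. Since $L=(h-2)k\theta_1+m\theta_0$, its real line passes through $\mathbb EX+(s,-|s|)$. So $\rho\to0$ for this fibre, and its probability is asymptotically maximal. This proves Step 3.

**Conclusion.** Since $\nu$ is bounded away from 1, Step 3 and (11) give
$$S=(1-o(1))\,Z_*\nu^{-ht}(1-\nu^2)^{-h}q(D_*).$$
On the other hand, (11) gives $F(C)\le Z_C\nu^{-ht}(1-\nu^2)^{-h}q(D_C)$. By Steps 1 and 2,
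$$\frac{F(C)}S\le(1+o(1))\exp\big(-(c-o(1))E\big).$$
As $E\ge1$, the right side is eventually less than 1. This contradicts $F(C)\ge S$ and completes the proof of Theorem 1. ∎
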